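\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\stm}[1]{\par\medskip\noindent\refstepcounter{equation}(\theequation) {\bf #1:}\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof:}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\cG}{{\cal G}}\newcommand{\cH}{{\cal H}}\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}\newcommand{\cX}{{\cal X}}\newcommand{\GR}{{\cal GR}}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\Q}{{\mathbb Q}}\newcommand{\F}{{\mathbb F}}
\newcommand{\U}{{\mathbb U}}\newcommand{\one}{{\mathbf 1}}
\newcommand{\gp}{{\mathfrak p}}\newcommand{\gq}{{\mathfrak q}}
\newcommand{\gP}{{\mathfrak P}}\newcommand{\gQ}{{\mathfrak Q}}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title{The Arithmetical Plane is Infinite Dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

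\section*{Introduction}

Weil's proof of the Riemann Hypothesis for a curve $C$ over a finite field takes place on $C\times C$. Three facts precede any computation of intersection numbers: there are points over every pair of points of $C$, the dimension is two, and the diagonal is a divisor. With commutative rings the arithmetical counterpart has none of these properties, since $\Z\otimes\Z=\Z$.

Haran \cite{H09} replaced rings by generalized rings, and proposed as the arithmetical plane the spectrum of
\[
T=\cG(\Z)\otimes_{\F[\pm1]}\cG(\Z),
\]
together with a compactification at the real prime $\eta$. In that paper the tensor product is taken among self-adjoint and totally commutative objects. Haran later observed that the affine plane then collapses to its diagonal, as Durov \cite{Du} had found in the earlier languages. He dropped both conditions, showed that the tensor square no longer collapses, and computed the differentials of $\Z$; see \cite[\S\S2.9, 13.2, 14.2]{H17}, and also \cite[\S10]{H17b}, \cite[\S4]{H22}. These are the closest results to ours. The statement $T\neq\cG(\Z)$ by itself allows the plane to be a mere thickening of its diagonal. We know of no earlier determination of its dimension, or of the pairs of primes over which it has points.

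We settle both questions. In the first three items below the tensor product is taken among all generalized rings, as in Haran's later work. In the fourth it is taken exactly as in \cite{H09}.

\medskip\noindent{\bf The fibres:}
The map $\spec T\to\spec\Z\times\spec\Z$ is surjective, and every fibre has infinite Krull dimension. More precisely, \emph{a topological space embeds in a given fibre if and only if it is $T_0$ and has a countable base}. The spectrum of a countable generalized ring cannot be larger than this. The same holds for the integers of any number field.

\medskip\noindent{\bf The diagonal:}
It has infinite codimension, and near none of its points is it cut out by finitely many equations, even as a set. Every constructible set that meets it is infinite dimensional. A constructible set that contains it meets the fibre over $(p,q)$ for all $p,q$ outside a finite set of primes.

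\medskip\noindent{\bf Arbitrary rings:}
For any two commutative rings we give a necessary and sufficient condition, in terms of roots of unity, for a fibre to be non-empty, and another for it to contain a stable point. For example $\cG(\F_3)\otimes\cG(\Q)\ne0$, while $\cG(\F_2)\otimes\cG(\Q)$ and $\cG(\F_3)\otimes\cG(\F_5)$ vanish.

\medskip\noindent{\bf The real prime:}
The original compactified plane of \cite[\S7.5]{H09} is infinite dimensional too. It coincides with its diagonal outside the fibre over $(\eta,\eta)$, and that one fibre contains every $T_0$ space with a countable base.

\medskip
Infinity is one of the values that Manin \cite{Ma} contemplated for the dimension of $\spec\Z$. Our method is to let the tensor product act on a monoid carrying two additions. Transporting an addition along a multiplicative automorphism is an old device, the standard example being $(x^{1/s}+y^{1/s})^s$, cf.\ \cite{CC}. We claim no novelty for separating the two factors by such a deformation, an idea we recall from Haran's work, and our construction (\ref{H}) is a variant of his endomorphism objects \cite[\S1]{H22}. What is needed here is control of the prime ideals common to both additions.

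In \S1 we attach primes of $T$ to monoids with two additions. In \S2 we treat the fibres, in \S3 the diagonal, and in \S4 arbitrary rings. In \S5 we find automorphisms of the residue field at the real prime, and apply them to the compactified plane. In \S6 we list what we have not proved.

\setcounter{section}{-1}
\section{Notations}

We follow \cite{H09}. The letters $X,Y,Z$ denote finite sets, and $f:X\to Y$ a partially defined map with domain $D(f)$. A \emph{generalized ring} $A$ consists of pointed sets $A_X$, functorial for partial bijections and with $A_\emptyset=\{0\}$, an element $1\in A_{[1]}$, and operations
\[
\circ:A_Y\times A_f\to A_X,\qquad (\ ,\ ):A_X\times A_f\to A_Y,\qquad A_f=\prod_{y\in Y}A_{f^{-1}(y)} .
\]
The operations respect zero, and extend fibre by fibre to $A_g\times A_f\to A_{gf}$ and $A_{gf}\times A_f\to A_g$. They satisfy
\begin{equation}\label{ax1}
\begin{array}{ll}
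d\circ(a\circ c)=(d\circ a)\circ c,\quad & (d,a\circ c)=((d,c),a),\\
(d\circ c,a)=(d,(a,c)), & (d\circ a,c)=d\circ(a,c),
\end{array}
\end{equation}
\begin{equation}\label{ax2}
(d,c)\circ a=(d\circ\tilde a,\tilde c),
\end{equation}
\begin{equation}\label{ax3}
1\circ a=a,\qquad a\circ 1_{f^t}=(a,1_f)=f_A(a)\quad\mbox{for partial bijections } f .
\end{equation}
In (\ref{ax2}) we have $c\in A_f$, $a\in A_g$ with $X\xrightarrow{f}Y\xleftarrow{g}Z$, and $\tilde a^{(x)}=a^{(f(x))}$, $\tilde c^{(z)}=c^{(g(z))}$ belong to the two projections of $Z\times_YX$.

The elements of $A_{[1]}$ are the \emph{scalars}. They form a commutative monoid with involution $r^t=(1,r)$, and $r$ is \emph{symmetric} if $r^t=r$. For $b,d\in A_X$ and $c\in(A_{[1]})^X$ the axioms give, cf.\ \cite[(1.10)]{H09},
\begin{equation}\label{scal}
(b,d)^t=(d,b),\qquad (b\circ c,d)=(b,d\circ c^t),\qquad r\circ b=b\circ(r)_{x\in X}.
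\end{equation}

We write $\GR$ for the category of generalized rings; these are the ``commutative generalized rings'' of \cite{H17}. The subcategory $\GR^+$ consists of the \emph{self-adjoint} ones, all of whose scalars are symmetric. The subcategory $\GR_C^+$ consists of those that are in addition \emph{totally commutative}: $a\circ\tilde c=c\circ\tilde a$. For a commutative ring $B$ we have $\cG(B)\in\GR_C^+$, with
\[
\cG(B)_X=B^X,\qquad (a\circ b)_x=a_{f(x)}b_x,\qquad (a,b)_y=\sum_{f(x)=y}a_xb_x .
\]
We put $\one_X=(1,\dots,1)\in\cG(B)_X$.

An \emph{$h$-ideal} is a set $\mathfrak a$ of scalars with $(b\circ c,d)\in\mathfrak a$ for all $b,d\in A_X$, $c\in\mathfrak a^X$. It is \emph{prime} if its complement contains $1$ and is closed under multiplication. The primes form a $T_0$ space $\spec A$ with basic open sets $D_r=\{\gP: r\notin\gP\}$.

In \cite[\S\S10, 11]{H17} the structure sheaf lives on the \emph{symmetric spectrum} $\spec^tA$. Its points are the proper $h$-ideals, generated by symmetric scalars, whose complement among the symmetric scalars is closed under multiplication. Its basic open sets are the $D_r$ with $r$ symmetric. A prime $\gP$ determines the point of $\spec^tA$ with the same symmetric elements as $\gP$.

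We call $\gP$ \emph{stable} if some homomorphism $A\to A'$ kills exactly those symmetric scalars that lie in $\gP$. For self-adjoint $A$ this is the notion of \cite{H09}, where it is shown to mean that the residue field is non-zero.

\stm{Definition}
Let $\U$ be the set of all subsets $J\subseteq\{1,2,\dots\}$, with the topology generated by the sets $W_j=\{J: j\notin J\}$. A space is \emph{universal} if it is $T_0$, has a countable base, and contains a subspace homeomorphic to $\U$.

\medskip
As is classical, a $T_0$ space with base $O_1,O_2,\dots$ embeds in $\U$ by $z\mapsto\{j:z\notin O_j\}$. So the subspaces of a universal space are, up to homeomorphism, exactly the $T_0$ spaces with a countable base. A universal space has $2^{\aleph_0}$ points. It contains chains of specializations of every finite length, and indeed one of the order type of $\mathbb R$.

\stm{Lemma}\label{emb}
Let $A\in\GR$ have countably many scalars, and let $\gP_J\in\spec A$ for $J\in\U$. Assume that
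\begin{itemize}
\item[(i)] for every scalar $r$ the set $\{J:r\notin\gP_J\}$ is open;
\item[(ii)] there are symmetric scalars $u_j$ with $u_j\in\gP_J\Leftrightarrow j\in J$.
\end{itemize}
Then every subspace of $\spec A$ containing all the $\gP_J$ is universal, and likewise in $\spec^tA$.

\pf Both spectra are $T_0$ and have a countable base. The map $J\mapsto\gP_J$ is continuous by (i). By (ii) it is injective and $W_j$ is the preimage of $D_{u_j}$, so it is an embedding. \done

\section{Two additions}

Let $R$ be a commutative monoid with $0$ and $1$. A map $\phi:R^X\to R^Y$ is \emph{homogeneous} if $\phi(r\xi)=r\phi(\xi)$ for all $r\in R$; in particular $\phi(0)=0$. Let $\cD$ be the category of finite sets in which an arrow $X\to Y$ is a pair of homogeneous maps $\phi:R^X\to R^Y$, $\psi:R^Y\to R^X$. Its composition and involution are
\[
(\phi',\psi')(\phi,\psi)=(\phi'\phi,\psi\psi'),\qquad(\phi,\psi)^t=(\psi,\phi).
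\]

\stm{Definition}\label{H}
Put $\cH(R)_X=\cD(X,[1])$. Its elements are the pairs $a=(\phi_a,v_a)$ of a homogeneous function $\phi_a:R^X\to R$ and a vector $v_a\in R^X$. The unit is $(\mathrm{id},1)$ and the zero is $(0,0)$. For $b\in\cH(R)_f$ let $v_{b,x}$ be the $x$-coordinate of $v_{b^{(f(x))}}$, and let $[b]\in\cD(X,Y)$ have the components
\[
\xi\mapsto\big(\phi_{b^{(y)}}(\xi|_{f^{-1}(y)})\big)_{y},\qquad
\zeta\mapsto\big(v_{b,x}\,\zeta_{f(x)}\big)_{x}.
\]
Here and below, entries with $x\notin D(f)$ are $0$. Define $a\circ b=a[b]$ and $(a,b)=a[b]^t$. Explicitly,
\begin{equation}\label{ops}
\begin{array}{rcl}
a\circ b&=&\Big(\xi\mapsto\phi_a\big((\phi_{b^{(y)}}(\xi|_{f^{-1}(y)}))_y\big),\ \ (v_{a,f(x)}v_{b,x})_x\Big),\\[4pt]
(a,b)&=&\Big(\zeta\mapsto\phi_a\big((v_{b,x}\zeta_{f(x)})_x\big),\ \ (\phi_{b^{(y)}}(v_a|_{f^{-1}(y)}))_y\Big).
\end{array}
\end{equation}

\stm{Proposition}
$\cH(R)$ is a generalized ring. If an addition $+$ makes $R$ a commutative ring, then $a\mapsto(\xi\mapsto\sum a_x\xi_x,\ a)$ is a homomorphism $\cG(R,+)\to\cH(R)$.

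\pf The map $b\mapsto[b]$ is injective on $\cH(R)_f$. Fibre by fibre we have $[a\circ b]=[a][b]$ and $[(a,b)]=[a][b]^t$. So (\ref{ax1}) follows from associativity in $\cD$ and the rules for $t$. For a partial bijection $f$, the components of $[1_f]$ move coordinates along $f$ and along $f^t$. Hence $[1_g][1_f]=[1_{gf}]$ and $[1_{f^t}]=[1_f]^t$, and we may take (\ref{ax3}) as the definition of the functor.

For (\ref{ax2}) we need $[c]^t[a]=[\tilde a][\tilde c]^t$ in $\cD(Z,X)$. Let $\xi\in R^Z$ and $y=f(x)$. The first components of the two sides, evaluated at $\xi$, have $x$-coordinates
\[
v_{c,x}\cdot\phi_{a^{(y)}}(\xi|_{g^{-1}(y)})\qquad\mbox{and}\qquad
\phi_{a^{(y)}}(v_{c,x}\cdot\xi|_{g^{-1}(y)}).
\]
These agree by homogeneity, and for $x\notin D(f)$ both coordinates vanish. The second components give the same identity with $a$ and $c$ interchanged.

For the last assertion, note that when $b$ comes from $\cG(R,+)_f$, the arrow $[b]$ consists of a matrix and its transpose. \done

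A \emph{bi-ring} is a monoid $R$ as above with two additions $+_0,+_1$, each making it a commutative ring. It is a \emph{bi-field} if these rings are fields. A \emph{bi-prime} is a subset that is a prime ideal for both additions. For example, an isomorphism $\sigma:R_1\to R_0$ between the multiplicative monoids of two rings makes $R_0$ a bi-ring, with
\begin{equation}\label{twist}
r+_0s=r+s,\qquad r+_1s=\sigma(\sigma^{-1}r+\sigma^{-1}s).
\end{equation}

Fix commutative rings $B_0,B_1$ and an abelian group $\mu$, with trivial involution, mapping to $B_0^*$ and $B_1^*$. Let
\[
T=\cG(B_0)\otimes_{\F[\mu]}\cG(B_1),\qquad\iota_i:\cG(B_i)\to T,
\]
be the push-out in $\GR$; it exists by \cite[(4.1)]{H17b}. By its universal property, $T$ is generated by the images of the $\iota_i$. A prime $\gP$ of $T$ lies \emph{over} the pair $(\iota_0^{-1}\gP,\iota_1^{-1}\gP)\in\spec B_0\times\spec B_1$.

A homomorphism $\iota:\cG(\Z)\to A$ makes $A_{[1]}$ a commutative ring, with addition $(\iota\one_{[2]}\circ(r,s),\iota\one_{[2]})$, where the inner $(r,s)$ is a pair of scalars \cite[(4.2)]{H17b}. So the scalars of $T$, and of any $A$ receiving $T$, form a bi-ring, and $\iota_i$ is additive for $+_i$. By (\ref{scal}) both sums of symmetric scalars are symmetric.

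A \emph{model} is a bi-ring $R$ with ring homomorphisms $\rho_i:B_i\to(R,+_i)$ that agree on $\mu$. It gives a homomorphism $\Phi:T\to\cH(R)$. For a scalar $r$ of $T$ we put
\[
\varphi(r)=\phi_{\Phi(r)}(1)\in R .
\]
By (\ref{ops}) the map $\varphi$ is multiplicative, $\varphi\iota_i=\rho_i$, and
\begin{equation}\label{eval}
\varphi\big((b\circ c,d)\big)=\phi_{\Phi(b)}\big((\varphi(c_x)\,v_{\Phi(d),x})_x\big)
\qquad(b,d\in T_X,\ c\in(T_{[1]})^X).
\end{equation}
In particular $\varphi$ preserves both additions.

A \emph{constant formula} is an expression built from elements of $B_0\sqcup B_1$ with the symbols $\cdot,+_0,+_1$. A \emph{linear formula} is built from $0$ and variables by $+_0$, $+_1$ and multiplication by constant formulas. Formulas can be evaluated in every model.

\stm{Lemma}\label{form}
For each $a\in T_X$ there are a linear formula giving $\phi_{\Phi(a)}$, and constant formulas giving the coordinates of $v_{\Phi(a)}$, in all models at once.

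\pf This is clear for $a$ in the image of $\iota_0$ or $\iota_1$. Substituting linear (resp.\ constant) formulas in a linear formula gives a linear (resp.\ constant) formula. So by (\ref{ops}) the property passes to products and contractions. \done

\stm{Proposition}\label{prime}
If $I$ is a bi-prime of a model $R$, then $\varphi^{-1}(I)$ is a prime of $T$ over $(\rho_0^{-1}I,\rho_1^{-1}I)$. If $I=0$, this prime is stable.

\pf A linear formula maps $I^X$ into $I$. So $\varphi^{-1}(I)$ is an $h$-ideal by (\ref{eval}) and (\ref{form}). It is prime because $\varphi$ is multiplicative. The involution of $\cH(R)_{[1]}=R\times R$ interchanges the factors, so $\Phi(r)=(\varphi(r),\varphi(r))$ for symmetric $r$. This gives stability. \done

\section{The fibres}

In \S\S2, 3 we take $B_0=B_1=\cO$, the integers of a number field $K$, and for $\mu$ the roots of unity of $K$. For a finite set $\Sigma$ of non-zero primes of $\cO$, let $U_\Sigma\subseteq K^*$ be the group of $\Sigma$-units. The primes $\gp_0,\gp_1$ below may be zero.

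\stm{Proposition}\label{main}
Let $\gp_0,\gp_1\in\spec\cO$. Assume that $\gp_0=\gp_1$, or that neither lies in $\Sigma$. Then there is a model $R$, with bi-primes $I_J$ for $J\in\U$, such that
\begin{itemize}
\item[(a)] $\rho_0$ and $\rho_1$ agree on $\cO\cap U_\Sigma$;
\item[(b)] $\rho_i^{-1}(I_J)=\gp_i$ for $i=0,1$ and all $J$;
\item[(c)] the primes $\gP_J=\varphi^{-1}(I_J)$ satisfy (i) and (ii) of (\ref{emb}).
\end{itemize}

\pf Let $V_i$ be the discrete valuation ring $\cO_{\gp_i}$ if $\gp_i\ne0$, and $K[t]_{(t)}$ if $\gp_i=0$. Let $\pi_i$ be a uniformizer. If $\gp_0=\gp_1\neq0$, take $\pi_0=\pi_1$ and enlarge $\Sigma$ so that $\pi_0\in U_\Sigma$; this only strengthens (a). Put
\[
R_i=V_i\big[x_j,\ (1+x_j)^{-1}\ :\ j\geq1\big],\qquad I_{i,J}=(\pi_i,\ x_j: j\in J)\subseteq R_i .
\]
Then $R_i$ is a countable unique factorization domain, $I_{i,J}$ is prime, and $I_{i,J}\cap\cO=\gp_i$. We construct an isomorphism of multiplicative monoids $\sigma:R_1\to R_0$ carrying $I_{1,J}$ onto $I_{0,J}$ for all $J$ at once.

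\smallskip\noindent\underline{The units.}
Let $E_i=\cO_{\gp_i}^*$, which is $K^*$ if $\gp_i=0$. By our assumption the group $U=U_\Sigma\cap E_i$ does not depend on $i$. The quotient $E_i/U$ embeds in the free abelian group on the non-zero primes outside $\Sigma$, so it is free. Its rank is infinite, since almost all rational primes give independent elements. The group $V_i^*/E_i$ is trivial or lies in $K(t)^*/K^*$, so it is free. The group $R_i^*/V_i^*$ is free on the $1+x_j$.

Hence $R_i^*$ is the product of $U$ and a free abelian group with a countable basis, which contains all the $1+x_j$ and infinitely many elements of $E_i$. For $i=1$ call the latter elements $e_1,e_2,\dots$. Matching the two bases, we get an isomorphism
\[
\sigma:R_1^*\to R_0^*,\qquad\sigma|_U=\mathrm{id},\qquad\sigma(e_j)=1+x_j .
\]

\noindent\underline{The irreducibles.}
Call $\{J:h\in I_{i,J}\}$ the \emph{type} of $h\in R_i$. Multiplying by a unit, assume that $h$ is a polynomial. Let $\cal S$ be the finite family of the supports of the monomials occurring in $h\bmod\pi_i$. Then
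\begin{equation}\label{type}
h\in I_{i,J}\iff J\cap S\neq\emptyset\ \mbox{ for all } S\in{\cal S}.
\end{equation}
If $h$ is irreducible and not associated to $\pi_i$, the family $\cal S$ is non-empty. Conversely, let $\cal S$ be any non-empty finite family of finite sets. For $n\notin\bigcup\cal S$ the polynomial
\[
\pi_ix_n+\sum_{S\in\cal S}\ \prod_{j\in S}x_j
\]
has degree one in $x_n$ and coprime coefficients, so it is irreducible. It is not associated to any $1+x_j$, so it stays irreducible in $R_i$. Distinct $n$ give non-associated elements, all having the type defined by $\cal S$.

Thus, apart from $\pi_i$, the classes of irreducibles of $R_0$ and of $R_1$ have the same types, and each type occurs countably infinitely often. Choose representatives of these classes and match them by a bijection preserving types. Put $\sigma(\pi_1)=\pi_0$ and $\sigma(0)=0$. By unique factorization this extends $\sigma$ to an isomorphism of monoids. A non-zero element lies in a prime ideal if and only if one of its irreducible factors does, so $\sigma(I_{1,J})=I_{0,J}$.

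\smallskip\noindent\underline{The model.}
Take $R=R_0$ with the additions (\ref{twist}), $\rho_0$ the inclusion, $\rho_1=\sigma|_\cO$, and $I_J=I_{0,J}$. The $I_J$ are bi-primes, and (b) holds. The set $\cO\cap U_\Sigma$ is contained in $\bigcup_{n\ge0}\pi_0^nU$ if $\gp_0=\gp_1\ne0$, and in $U$ otherwise. This gives (a). In particular $\rho_0$ and $\rho_1$ agree on $\mu$.

By (\ref{type}) for $h=\varphi(r)$, the set $\{J:r\notin\gP_J\}$ equals $\bigcup_{S\in\cal S}\bigcap_{j\in S}W_j$, which is open. Finally write $e_j=a_j/b_j$ with $a_j,b_j\in\cO\setminus\gp_1$. The scalar $u_j=\iota_1(a_j)+_0\iota_1(-b_j)$ is symmetric, and
\[
\varphi(u_j)=\sigma(a_j)-\sigma(b_j)=\sigma(b_j)\,x_j .
\]
Since $\sigma(b_j)$ is a unit, $u_j\in\gP_J$ if and only if $j\in J$. \done

\stm{Theorem}\label{fibres}
Let $T=\cG(\cO)\otimes_{\F[\mu]}\cG(\cO)$ in $\GR$. Every fibre of
\[
\spec T\longrightarrow\spec\cO\times\spec\cO
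\]
is a universal space, and the same holds for $\spec^tT$. In particular every fibre is non-empty and has infinite Krull dimension.

\pf $T$ is countably generated, hence countable. Apply (\ref{main}) with $\Sigma=\emptyset$, then (\ref{prime}) and (\ref{emb}). \done

\section{The diagonal}

Let $\nabla:T\to\cG(\cO)$ be the codiagonal. The \emph{diagonal} is the set of primes $\delta(\gp)=\nabla^{-1}(\gp)$, $\gp\in\spec\cO$. A subset of $\spec T$ is \emph{constructible} if it is a finite Boolean combination of sets $D_r$.

\stm{Theorem}\label{constr}
Let $C\subseteq\spec T$ be constructible.
\begin{itemize}
\item[(a)] If $\delta(\gp)\in C$, then $C$ meets the fibre over $(\gp,\gp)$ in a universal space.
\item[(b)] If $\delta(0)\in C$, there is a finite set $\Sigma$ of non-zero primes such that $C$ meets the fibre over $(\gp_0,\gp_1)$ in a universal space for all $\gp_0,\gp_1\notin\Sigma$.
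\end{itemize}
The same holds in $\spec^tT$.

\pf Let $C$ be a Boolean combination of $D_{r_1},\dots,D_{r_m}$. By (\ref{form}) each $\varphi(r_k)$ is given in all models by one constant formula. In the model $R=\cO$, with $+_0=+_1$ and $\rho_0=\rho_1=\mathrm{id}$, we have $\varphi=\nabla$. Choose $\Sigma$ so large that every subformula of our $m$ formulas has, in this model, a value in $M=(\cO\cap U_\Sigma)\cup\{0\}$.

Now take the model of (\ref{main}) for this $\Sigma$. If $a,b,a+b\in M$, then
\[
\rho_0(a)+_1\rho_0(b)=\rho_1(a)+_1\rho_1(b)=\rho_1(a+b)=\rho_0(a+b).
\]
Induction on subformulas therefore gives $\varphi(r_k)=\rho_0(\nabla r_k)$. So $r_k\in\gP_J$ if and only if $\nabla r_k\in\gp_0$. Hence all the $\gP_J$ lie in $C$ as soon as $\delta(\gp_0)$ does. By (\ref{emb}) this proves (a). If $\gp_0\notin\Sigma$, then $\nabla r_k\in\gp_0$ if and only if $\nabla r_k=0$. So $\delta(0)\in C$ implies $\delta(\gp_0)\in C$, which proves (b). \done

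Thus a closed set that is locally given by finitely many equations, such as the support of an effective Cartier divisor, never agrees with the diagonal near a point of the diagonal. The primes just used need not be stable. The next result shows that the dimension remains infinite if only stable primes are counted.

\stm{Theorem}
There is an infinite chain of stable primes
\[
\delta(0)=\gQ_0\supsetneq\gQ_1\supsetneq\gQ_2\supsetneq\cdots,
\]
and it remains strict in $\spec^tT$. So the diagonal has infinite codimension.

\pf Let $\ell_1,\ell_2,\dots$ be the rational primes, and $w_j:K^*\to\Z$ a valuation above $\ell_j$. Put $F_n=K(x_1,\dots,x_n)$. Taking the first non-zero Laurent coefficient at $x_n=0$, then at $x_{n-1}=0$, and so on, gives a homomorphism $c_n:F_n^*\to K^*$. Define
\[
\sigma_n(h)=h\cdot\prod_{j\le n}(1+x_j)^{w_j(c_nh)},\qquad\sigma_n(0)=0 .
\]
As $c_n(1+x_j)=1$, this is a multiplicative automorphism of $F_n$; its inverse is obtained by negating the exponents. It fixes $\mu$. So (\ref{twist}) makes $F_n$ a model, with $\rho_0$ the inclusion and $\rho_1=\sigma_n|_\cO$. Let $\varphi_n:T_{[1]}\to F_n$ be the associated map. By (\ref{prime}), $\gQ_n=\varphi_n^{-1}(0)$ is a stable prime, and $\gQ_0=\delta(0)$.

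The map $\sigma_n$ preserves the valuation ring of $x_n$, and induces $\sigma_{n-1}$ on its residue field $F_{n-1}$. So this valuation ring is a submodel of $F_n$, and reduction modulo $x_n$ preserves both additions and both $\rho_i$. By (\ref{form}), $\varphi_{n-1}$ is the reduction of $\varphi_n$, whence $\gQ_n\subseteq\gQ_{n-1}$. Finally $\varphi_m$ sends the symmetric scalar $\iota_1(\ell_n)+_0\iota_0(-\ell_n)$ to $\sigma_m(\ell_n)-\ell_n$. This is zero for $m=n-1$ and non-zero for $m=n$. \done

\section{Arbitrary rings}

Let $B_0,B_1$ be any commutative rings, and $\mu=\{\pm1\}$. Write $k(\gq)$ for the residue field at a prime $\gq$. Call two fields \emph{compatible} if they have extension fields whose groups of roots of unity are isomorphic.

We first show that isomorphic groups of roots of unity can be enlarged to isomorphic multiplicative groups. The use of group algebras to realize multiplicative groups is classical, cf.\ \cite{May}.

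\stm{Lemma}\label{step}
Let $k$ be a field, and $G\supseteq k^*$ an abelian group with $G/k^*$ torsion-free. Let $w$ be a homomorphism from $G$ to an ordered abelian group, restricting to a valuation of $k$. Then there is an extension field $k\langle G\rangle$ of $k$, whose multiplicative group contains $G$ with torsion-free quotient, and to which $w$ extends as a valuation.

\pf The ring $P=k\otimes_{\Z[k^*]}\Z[G]$ is graded by $G/k^*$, with one-dimensional pieces, and $G$ is the set of its non-zero homogeneous elements. Suppose first that $G/k^*$ is finitely generated. Then $P$ is a Laurent polynomial ring over $k$, hence a unique factorization domain with group of units $G$. Let $k\langle G\rangle$ be its fraction field. The group $k\langle G\rangle^*/G$ is free. By Gauss's lemma, the minimum of $w$ over the homogeneous components defines a valuation. In general $P$ is the directed union of such subrings, and all the assertions pass to the union. \done

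\stm{Lemma}\label{amal}
Let $K_0,K_1$ be valued fields with isomorphic groups of roots of unity. Then there are a bi-field $L$ and embeddings $K_i\to(L,+_i)$, with a map $w$ on $L$ that is a valuation for both additions and induces the two given valuations.

\pf Embed both value groups in their lexicographic product. Let $G$ be the push-out of $K_0^*$ and $K_1^*$ along the identified groups of roots of unity. Both quotients $G/K_i^*$ are torsion-free. Valuations vanish on roots of unity, so the given ones define a homomorphism $w$ on $G$. Using (\ref{step}), put
\[
K_2=K_0\langle G\rangle,\qquad K_{n+2}=K_n\langle K_{n+1}^*\rangle\quad(n\geq1).
\]
This is legitimate because $K_{n+1}^*/K_n^*$ is torsion-free for all $n\ge1$: for $n=1$ it is an extension of $K_2^*/G$ by $G/K_1^*$, and afterwards (\ref{step}) applies. The fields $\bigcup K_{2n}$ and $\bigcup K_{2n+1}$ have the same multiplicative group, and $w$ is a valuation of both. \done

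\stm{Lemma}\label{tofield}
Let $R$ be a bi-ring and $S\subseteq R$ a multiplicative set with $0\notin S$. Then $R$ has a homomorphism to a bi-field that kills no element of $S$.

\pf Localization depends only on multiplication, so $S^{-1}R$ is a non-zero bi-ring. By Zorn's lemma it has a congruence, for multiplication and both additions, maximal among those that separate $0$ from $1$. Let $\bar R$ be the quotient. For $a\neq0$ in $\bar R$, the relation $ar=as$ is again such a congruence, so it is equality. Hence $\bar R$ is a domain for both additions, and its field of fractions is a bi-field. \done

\stm{Theorem}\label{image}
Let $T=\cG(B_0)\otimes_{\F[\pm1]}\cG(B_1)$ in $\GR$, and let $\gp_i\in\spec B_i$.
\begin{itemize}
\item[(a)] There is a stable prime over $(\gp_0,\gp_1)$ if and only if $k(\gp_0)$ and $k(\gp_1)$ are compatible.
\item[(b)] There is a prime over $(\gp_0,\gp_1)$ if and only if there are primes $\gq_i\subseteq\gp_i$ with $k(\gq_0)$ and $k(\gq_1)$ compatible. The same holds for $\spec^tT$.
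\end{itemize}

\pf Let $\gq_i\subseteq\gp_i$, and let $K_i\supseteq k(\gq_i)$ have isomorphic groups of roots of unity. By Chevalley's extension theorem, $K_i$ has a valuation ring dominating $(B_i/\gq_i)_{\gp_i}$. Apply (\ref{amal}) to these valuations. The element $-1$ of $L$ is the same for both additions, since it generates the group $\{r:r^2=1\}$. So $\{w\geq0\}$ is a model with the bi-primes $0$ and $\{w>0\}$. By (\ref{prime}) they give a stable prime over $(\gq_0,\gq_1)$ and a prime over $(\gp_0,\gp_1)$. This proves sufficiency in (a) and (b).

Conversely, let $\gP$ be a point of either spectrum over $(\gp_0,\gp_1)$. The multiplicative set
\[
S=\iota_0(B_0\setminus\gp_0)\circ\iota_1(B_1\setminus\gp_1)
\]
consists of symmetric scalars outside $\gP$, so $0\notin S$. By (\ref{tofield}) for the bi-ring $T_{[1]}$, we get a bi-field $L$ and homomorphisms $B_i\to(L,+_i)$ with kernels $\gq_i\subseteq\gp_i$. The fields $(L,+_i)$ show that $k(\gq_0)$ and $k(\gq_1)$ are compatible. If $\gP$ is stable, with $T\to A'$ as in the definition, apply (\ref{tofield}) instead to $A'_{[1]}$ and the image of $S$. Since $\iota_i(\gp_i)$ is killed in $A'$, we now have $\gq_i=\gp_i$. \done

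\stm{Example}
A generalized ring is non-zero if and only if it has a prime \cite[(4.1.1), (4.1.3)]{H09}. So for fields, $\cG(k_0)\otimes_{\F[\pm1]}\cG(k_1)\neq0$ if and only if $k_0$ and $k_1$ are compatible.

For odd $p$ the fields $\F_p$ and $\Q$ are compatible, because $\Q(\zeta_{p-1})$ has exactly $p-1$ roots of unity. A field of characteristic $p$ has no element of order $p$. Hence $\F_2$ is not compatible with $\Q$, and $\F_p$ is not compatible with $\F_q$ when $p$ divides $q-1$. Nor is $\F_3$ compatible with $\F_5$. A common group of roots of unity would contain an element of order $4$, from $\F_5$; then one of order $8$, from $\F_9$; then one of order $3$, from $\F_{25}$.

So for $\cO=\Z$ the fibres over $(2,0)$, $(2,3)$ and $(3,5)$ are universal, but contain no stable prime.

\section{The real prime}

We recall the objects of \cite[\S\S2.3, 6.4, 7.5]{H09}. For square-free $N\ge2$, let $A_N\subseteq\cG(\Z[1/N])$ consist of the vectors of Euclidean norm at most $1$. Then
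\[
\spec A_N=D_{1/N}\cup\{\eta\},\qquad D_{1/N}=\spec\Z[1/N].
\]
Gluing $\spec A_N$ to $\spec\Z$ along $D_{1/N}$ gives $\cX_N$. The products $\mathbb X_N=\cX_N\times_{\F[\pm1]}\cX_N$, formed with the tensor product of $\GR_C^+$, are cofinal in the system defining the compactified plane.

The residue field $k\in\GR_C^+$ at $\eta$ has for $k_X$ the unit vectors of $\Q^X$ together with $0$. Its operations are those of $\cG(\Q)$, except that a result of norm less than $1$ is replaced by $0$. The same rule defines a homomorphism $\pi:A_N\to k$.

\stm{Lemma}\label{cs}
Let $f:X\to Y$, $a\in k_X$, $b\in k_f$, and $0\ne d\in k_Y$.
\begin{itemize}
\item[(a)] $d\circ b\neq0$ if and only if $b^{(y)}\neq0$ whenever $d_y\neq0$.
\item[(b)] $(a,b)=d$ if and only if $a=d\circ b\neq0$. In this case $|d_y|=\|a|_{f^{-1}(y)}\|$.
\end{itemize}

\pf In $\cG(\Q)$ we have $\|d\circ b\|^2=\sum d_y^2\|b^{(y)}\|^2$, which gives (a). If $(a,b)=d$, then by Cauchy--Schwarz
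\[
1=\sum_y d_y^2\leq\sum_y\|a|_{f^{-1}(y)}\|^2\,\|b^{(y)}\|^2\leq\|a\|^2\leq1 .
\]
Equality forces $a$ to be a unit vector supported on $D(f)$, with $a|_{f^{-1}(y)}=d_yb^{(y)}$ for all $y$. The converse and the last formula follow from (a). \done

So contraction in $k$ is determined by multiplication, and does not remember the addition of $\Q$. Let $\ell_1,\ell_2,\dots$ be the rational primes. Put $\tau_0=\mathrm{id}_k$, and for $j\geq1$
\[
\tau_j(a)_x=(-1)^{\mathrm{ord}_{\ell_j}(a_x)}\,a_x ,
\]
zero coordinates being left as they are. Each $\tau_j$ is an involution of $k_X$ that fixes $\pm1$ and commutes with partial bijections and with multiplication. By (\ref{cs})(b) it preserves contraction as well. Thus $\tau_j$ is an automorphism of $k$ over $\F[\pm1]$.

\stm{Theorem}\label{real}
The complement in $\mathbb X_N$ of the fibre over $(\eta,\eta)$ is the diagonal $\spec\Z$. The fibre over $(\eta,\eta)$ is a universal space, for each $N$ and in the inverse limit over $N$. The same fibre is universal if the tensor product is taken in $\GR^+$ or in $\GR$.

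\pf \underline{Away from $(\eta,\eta)$.}
Let $A\in\GR_C^+$ receive $\iota_0:\cG(\Z)\to A$, and let $a\in A_X$ have restrictions $a|_x\in A_{[1]}$. Total commutativity for $a$ and $\iota_0\one_X$ is an identity in $A_{X\times X}$. Restricting it to the diagonal of $X\times X$ gives
\begin{equation}\label{eh}
a=\iota_0\one_X\circ(a|_x)_{x\in X}.
\end{equation}
For a second homomorphism $\iota_1:\cG(\Z)\to A$ this gives $\iota_1\one_X=\iota_0\one_X$. The vectors $\one_X$ and the scalar $-1$ generate $\cG(\Z)$. So $\cG(\Z)\otimes_{\F[\pm1]}\cG(\Z)=\cG(\Z)$ in $\GR_C^+$, which is the known collapse.

Next let $\iota_1:A_N\to A$ be a homomorphism. Let $a\in A_X$ be the image of the unit vector $(1/N,\dots,1/N)$ with $N^2$ entries. By (\ref{eh}), (\ref{scal}) and (\ref{ax1}),
\[
1=(a,a)=\iota_1(1/N)\circ(\iota_0\one_X,a).
\]
So $\iota_1(1/N)$ is invertible. Hence $\mathbb X_N$ has no point over $(\gp,\eta)$ with $\gp\in\spec\Z$, and by symmetry none over $(\eta,\gp)$. This proves the first assertion.

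\smallskip\noindent\underline{Over $(\eta,\eta)$.}
Let $T_N=A_N\otimes_{\F[\pm1]}A_N$, in any of the three categories. The fibre consists of the primes containing $\iota_0(1/N)$ and $\iota_1(1/N)$. For $j\geq0$ define $\psi_j:T_N\to k$ by $\psi_j\iota_0=\pi$ and $\psi_j\iota_1=\tau_j\pi$. We claim that for $b\in(T_N)_X$,
\begin{equation}\label{abs}
\psi_i(b)\neq0\ \mbox{ and }\ \psi_j(b)\ne0\quad\Longrightarrow\quad|\psi_i(b)_x|=|\psi_j(b)_x|\ \mbox{ for all }x .
\end{equation}
This holds on the images of $\iota_0$ and $\iota_1$. It passes to products by (\ref{cs})(a), and to contractions by the last formula of (\ref{cs})(b). So it holds on $T_N$.

For $J\in\U$ put
\[
\gP_J=\{r\in(T_N)_{[1]}:\ \psi_j(r)=0\mbox{ for some }j\in J\cup\{0\}\}.
\]
Its complement contains $1$ and is closed under multiplication, since $k_{[1]}=\{0,\pm1\}$. Suppose that $(b\circ c,d)\notin\gP_J$. Then $\psi_j(b\circ c)\neq0$ for all $j\in J\cup\{0\}$. By (\ref{abs}) the corresponding unit vectors $\psi_j(b)$ all have the same support. For $x$ in this support, (\ref{cs})(a) gives $\psi_j(c_x)\neq0$ for all these $j$, so $c_x\notin\gP_J$. Thus $\gP_J$ is an $h$-ideal. It is a prime over $(\eta,\eta)$, because $\pi(1/N)=0$.

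It remains to check the conditions of (\ref{emb}). A scalar $r$ is generated by finitely many rational vectors, so $\psi_j(r)=\psi_0(r)$ for almost all $j$. Hence $\{J:r\notin\gP_J\}$ is empty or a finite intersection of sets $W_j$. For $j\ge1$ choose $n$ with $N^n>\ell_j$, and let
\[
a_j=N^{-n}(\ell_j,1,\dots,1),\qquad\mbox{with } N^{2n}-\ell_j^2\mbox{ entries equal to }1 .
\]
This is a unit vector, and $\tau_i(a_j)=\pm a_j$ if and only if $i\neq j$. Put $z_j=(\iota_0a_j,\iota_1a_j)$. By (\ref{cs})(b), $\psi_i(z_j)=0$ if and only if $i=j$. So the symmetric scalar $u_j=z_j\circ z_j^t$ lies in $\gP_J$ if and only if $j\in J$.

Finally, the $\gP_J$ are compatible as $N$ varies. So $\U$ embeds in the inverse limit of the fibres, which is $T_0$ and has a countable base. \done

\section{Conjectures}

The following statements are not proved here.

\stm{Conjecture}
Theorem (\ref{fibres}) holds in $\GR^+$, that is, with self-adjointness but without total commutativity.

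\medskip
In $\GR^+$ we have shown only that the compactified plane is infinite dimensional over $(\eta,\eta)$. The generalized rings $\cH(R)$ are not self-adjoint, so they give no information on the affine plane in this category.

\stm{Conjecture}
In $\GR$ the mixed fibres, over $(\gp,\eta)$ with $\gp\in\spec\Z$, are non-empty.

\medskip
They are empty in $\GR_C^+$ by (\ref{real}). In $\GR$ they are the only fibres of the compactified plane over $\Q$ that we have not treated.

\stm{Conjecture}
Fields of distinct positive characteristics are never compatible. By (\ref{image}) this is equivalent to $\cG(\F_p)\otimes_{\F[\pm1]}\cG(\F_q)=0$ for all primes $p\neq q$.

\medskip
The conjectures of \cite[\S8.7]{H09} ask for an abstract pairing on divisors, and our results do not refute them. Theorem (\ref{constr}) does show that on the plane formed in $\GR$ the first of Weil's correspondences, the diagonal, is not the support of a Cartier divisor.

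\end{document}
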